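\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\ELP}{\ensuremath{\mathcal{EL}^+}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\ms}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\begin{frontmatter}

\title{The Expressive Power of Recursive SQL and the SQL-Rewritability of
Ontology-Mediated Queries}
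\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the expressive power of SQL with linear recursion, negation,
aggregation and arbitrary arithmetic, on databases whose individuals can
only be compared for equality. A query is definable in this language if and
only if it is determined by homomorphism counts from structures of bounded
pathwidth. We then prove a preservation theorem that classifies all
ontology-mediated queries (OMQs) based on \EL\ with arbitrary role
inclusions and on unions of conjunctive queries: such an OMQ is rewritable
into recursive SQL if and only if it has bounded pathwidth. Without role
inclusions, this is the same as rewritability into linear Datalog. We also
show that a finite-domain constraint satisfaction problem is not definable
in recursive SQL if it admits the unary, affine or semilattice type. In
particular, recursive SQL cannot express Horn satisfiability. None of these
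results depends on an assumption from complexity theory.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An \emph{ontology-mediated query (OMQ)} combines a database query with an
ontology that supplies background knowledge \cite{BCLW}. To run an OMQ on an
existing database system, one rewrites it into a query that no longer
mentions the ontology, and the language that such systems understand is SQL.
The theory of rewritability has worked with two substitutes for SQL:
\begin{enumerate}
\item \emph{first-order logic}, for SQL without recursion, and
\item \emph{linear Datalog}, for SQL with the linear recursion introduced in
  SQL:1999.
\end{enumerate}
The first substitute is supported by results of Hella, Libkin, Nurmonen and
Wong \cite{HLNW,Libkin}. They show that no amount of aggregation and
arithmetic lets non-recursive SQL express reachability, as long as the nodes
of the input graph are only compared for equality.

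The second was proposed for OMQs by Lutz and Sabellek \cite{LS}. They proved
that an OMQ based on the description logic \EL\ and a conjunctive query (CQ)
is either rewritable into linear Datalog or \textsc{PTime}-hard, and that
the first case holds exactly when the OMQ has bounded pathwidth. Their
practical motivation was the belief that linear Datalog is a suitable
abstraction of recursive SQL. The search for ontologies that can be handled
by linear recursion is continuing \cite{ABO,CGM}.

These results do not say which OMQs can be rewritten into SQL. Recursive SQL
has negation, multiplicities, aggregates and nested recursion, and it can
run a Turing machine in a numerical column. Hardness for \textsc{PTime} is
therefore no obstacle, and we will meet a \textsc{PTime}-complete OMQ that
has an SQL rewriting. The classical lower bounds for linear and stratified
Datalog \cite{AC,Kolaitis,LT} concern languages without aggregation and
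arithmetic, and a recent comparison of recursive SQL with graph query
languages sets these features aside because of their power \cite{GLPR}. We
are not aware of a counterpart of \cite{HLNW,Libkin} for recursive SQL.

This paper provides one, and uses it to classify OMQs. As in
\cite{HLNW,Libkin}, individuals are compared only for equality while
computation on values is unrestricted. Our first main result is an exact
characterization: \emph{a query is definable in recursive SQL if and only if
it is determined by the numbers of homomorphisms from structures of bounded
pathwidth}. It applies to all queries over all relational signatures.

Our second main result is a preservation theorem in the spirit of
\cite{Rossman}. Consider a query that is closed under homomorphisms and
whose answers are witnessed by directed forests with boundedly many
additional elements. We show that it is SQL-definable if and only if it has
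bounded pathwidth. No regularity of the witnesses is required, so the
theorem covers unions of CQs (UCQs) over \EL\ ontologies with arbitrary role
inclusions. For plain \EL, it follows that \emph{an OMQ is rewritable into
recursive SQL if and only if it is rewritable into linear Datalog}. This
confirms the belief of Lutz and Sabellek, unconditionally.

\begin{example}
A product is assembled from a first and a second component, and there may be
several admissible choices for each. Let
$\Sigma=\{\mn{Stock},\mn{first},\mn{second}\}$ and
\begin{align*}
\T_1&=\{\mn{Stock}\sqsubseteq\mn{Avail},\ \
 \exists\mn{first}.\mn{Avail}\sqcap\exists\mn{second}.\mn{Stock}
 \sqsubseteq\mn{Avail}\},\\
\T_2&=\{\mn{Stock}\sqsubseteq\mn{Avail},\ \
 \exists\mn{first}.\mn{Avail}\sqcap\exists\mn{second}.\mn{Avail}
 \sqsubseteq\mn{Avail}\}.
\end{align*}
The OMQ $(\T_1,\Sigma,\mn{Avail}(x))$ has an obvious linear Datalog
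rewriting. The OMQ $(\T_2,\Sigma,\mn{Avail}(x))$ has none
\cite[Section~2]{LS}. By our results it has no rewriting into recursive SQL
either, whatever aggregates and arithmetic functions are available.
\end{example}

Our third main result concerns constraint satisfaction problems (CSPs), and
thereby ontologies with inverse roles and disjunction. Larose and Tesson
\cite{LT} showed that a CSP whose algebra generates a variety that admits
the unary, affine or semilattice type is not definable in linear Datalog. We
extend their lower bound to recursive SQL. For the first two types, lower
bounds for counting logics were known \cite{ABD}. The semilattice type is
different, because it contains problems such as Horn satisfiability that are
definable in Datalog. We do not prove a matching upper bound for CSPs.

Our proofs draw on the theory of homomorphism counts. Interpolation of
counts goes back to Dvo\v{r}\'ak \cite{Dvorak}. Counts from structures of
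bounded pathwidth have been described by linear equations, logics and
numbers of walks \cite{DGR,GRS,MS,Cerny} and related to weighted automata
\cite{CS}. Our indistinguishable structures are a variant of those of Cai,
F\"urer and Immerman \cite{CFI}, and we count homomorphisms into them as
Roberson does \cite{Roberson}. For graphs, their indistinguishability by
counts of small pathwidth is due to Seppelt \cite{Seppelt}, and Neuen and
Seppelt prove it with a search game \cite{NS}. We include a short proof of
the version that we need. What is new is the characterization of SQL, the
preservation theorem, and the lower bounds and classifications that follow.

Section~\ref{sec:prelim} fixes notation and our model of SQL.
Section~\ref{sec:char} proves the characterization, and
Section~\ref{sec:lifts} constructs the indistinguishable structures. We use
them in Section~\ref{sec:pres} for the preservation theorem and the
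classification of OMQs, and in Section~\ref{sec:csp} for CSPs.

\section{Preliminaries}
\label{sec:prelim}

\head{Structures and queries.} Signatures are finite and relational. Unless
stated otherwise, a \emph{structure} $\A$ consists of a finite non-empty
domain $A$ of \emph{individuals} and a set of \emph{facts} $R(\bar a)$. We
write $\A-C$ for the substructure induced by $A\setminus C$, and $[k]$ for
$\{1,\dots,k\}$. An \emph{$r$-pointed structure} is a pair $(\A,\bar a)$
with $\bar a\in A^r$. Homomorphisms between pointed structures must map the
distinguished tuple to the distinguished tuple. A \emph{query} of arity $r$
is a class of $r$-pointed structures that is closed under isomorphism.

\head{Pathwidth.} A \emph{path decomposition} of $\A$ is a sequence of
subsets of $A$, called \emph{bags}, such that each individual occurs in a
non-empty interval of bags and the individuals of each fact occur together
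in some bag. The \emph{pathwidth} of $\A$ is the least $p$ for which there
is such a decomposition with bags of size at most $p+1$. Let $Q$ be a query
that is closed under homomorphisms. Following \cite{Dalmau,LS}, $Q$ has
\emph{pathwidth at most $p$} if every member of $Q$ is the target of a
homomorphism from a member of $Q$ of pathwidth at most $p$. It has
\emph{bounded pathwidth} if this holds for some $p$.

\head{Homomorphism counts.} A \emph{$w$-pattern} is a pointed structure
$(\F,\bar y)$ that has a path decomposition with bags of size at most $w$
and with $\bar y$ contained in the first bag. The tuple $\bar y$ may have
repeated entries. For $r$-pointed structures, we write
$(\A,\bar a)\equiv_w(\B,\bar b)$ if every $r$-pointed $w$-pattern has the
same number of homomorphisms to both. A query is \emph{$w$-invariant} if it
is a union of $\equiv_w$-classes.

\head{Recursive SQL.} We add linear recursion to a two-sorted calculus in
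the style of \cite{HLNW,Libkin}. Let $\mathbb V$ be a set of \emph{values}
that contains the natural numbers and any other scalar data, and that is
closed under forming finite tuples and multisets. A multiset has finitely
many distinct members, with multiplicities in $\mathbb N\cup\{\infty\}$.
Individuals are not values. There are individual variables $x,y,\dots$ and
value variables $u$. The \emph{terms} and their values are as follows.
\begin{enumerate}[(T1)]
\item Value variables are terms. So are $R(\bar x)$ and $x=y$, which have
  value $1$ if true and $0$ if false.
\item $f(t_1,\dots,t_n)$ is a term for \emph{every} function
  $f:\mathbb V^n\to\mathbb V$ and $n\geq 0$.
\item $\ms{t\mid\bar y}$ is the multiset of values of $t$ as $\bar y$ ranges
  over all tuples of individuals.
\item $\ms{t\mid u\in s}$ is the multiset of values of $t$ as $u$ ranges
  over the multiset $s$, with multiplicities.
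\item $\mn{rec}_{\bar x,u,\bar y}(s,t)$ is a term if $\bar x,\bar y$ are
  disjoint tuples of distinct variables of equal length and neither $\bar x$
  nor $u$ occurs free in $s$. It binds $\bar x$ and $u$. Keeping all other
  variables fixed, put
  \[
   T_0(\bar b)=s[\bar y\mapsto\bar b],\qquad
   T_{i+1}(\bar b)=\biguplus_{\bar c}\ \biguplus_{v\in T_i(\bar c)}
     t[\bar x\mapsto\bar c,\,u\mapsto v,\,\bar y\mapsto\bar b].
  \]
  The value of the term is $\biguplus_{i\geq0}T_i(\bar b)$, where $\bar b$
  is the current value of $\bar y$. If this has infinitely many distinct
  members, the value is $0$.
\end{enumerate}
Where a multiset is expected, any other value is read as the empty multiset.
The \emph{depth} of a term is the nesting depth of (T3) and (T5). A term $t$
whose free variables are among $x_1,\dots,x_r$ \emph{defines} the query that
consists of all $(\A,\bar a)$ on which $t$ has value $1$. Such a query is
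\emph{SQL-definable}.

To see how SQL fits in, represent a table with individual columns $\bar y$
by a term that returns, for each value of $\bar y$, the multiset of value
parts of the corresponding rows. Selection, join, union, difference,
duplicate elimination and arithmetic then use (T2) and (T4). Projection and
grouping also use (T3), an aggregate is a function of a multiset, and a
correlated subquery is a term with free variables. Clause (T5) is
\texttt{WITH RECURSIVE} with initial branch $s$ and recursive branch $t$. It
returns the result of \texttt{UNION ALL}, and removing duplicates gives that
of \texttt{UNION}. Mutual recursion is obtained by storing a table name in
$u$. The calculus also contains stratified linear Datalog and transitive
closure logic with counting.

All our statements about SQL refer to this calculus, which makes two
restrictions. First, individuals cannot be ordered, converted into values or
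stored in lists (as the \texttt{SEARCH} and \texttt{CYCLE} clauses do). If
they could, the whole database could be collected into one value and every
query would be definable. The same restriction is made in \cite{Libkin}.
Second, the recursive branch processes each row of the recursive table on
its own, which is what we mean by linearity. Dialects that allow aggregates
or window functions over the recursive table are not covered.

\head{Ontology-mediated queries.} We use the terminology of \cite{LS}. An
\EL\ TBox in normal form is a finite set of inclusions $\top\sqsubseteq A$,
$A_1\sqcap A_2\sqsubseteq A$, $\exists r.A_1\sqsubseteq A$ and
$A_1\sqsubseteq\exists r.A$. An \ELP\ TBox may in addition contain arbitrary
\emph{role inclusions} $r_1\circ\dots\circ r_n\sqsubseteq r$ with $n\geq1$.
Normal form is no loss of generality \cite{BBL}. An OMQ is a triple
$(\T,\Sigma,q)$ of a TBox, a signature of unary and binary relations, and a
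UCQ. An \emph{ABox} is a non-empty finite set of $\Sigma$-facts, and a tuple
$\bar a$ of its individuals is an \emph{answer} if $q(\bar a)$ holds in all
models of $\T$ and the ABox. We write $(\ELP,\mathrm{UCQ})$,
$(\EL,\mathrm{CQ})$ and so on for the resulting classes of OMQs.

We identify an OMQ with the query that consists of all $(\A,\bar a)$ such
that $\bar a$ is an answer on the facts of $\A$. This query is closed under
homomorphisms. The OMQ is \emph{SQL-rewritable} if the query is
SQL-definable. It makes no difference whether a rewriting has to be correct
on structures with individuals that occur in no fact, since a term can be
relativized to the remaining individuals at the price of one more level of
depth.

A Datalog program is \emph{linear} if each rule body has at most one
intensional atom, and its \emph{width} is the largest arity of an
intensional relation other than the goal. Bodies may contain atoms $\top(x)$
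that hold for all individuals.

\section{Recursive SQL versus Homomorphism Counts}
\label{sec:char}

We show that the information which recursive SQL can extract from a database
is exactly that carried by homomorphism counts of bounded pathwidth.

\begin{theorem}
\label{thm:char}
A query $Q$ of arity $r$ is SQL-definable if and only if it is $w$-invariant
for some $w$. More precisely:
\begin{enumerate}[(i)]
\item If $Q$ is defined by a term of depth $d$ with $k\geq\max(r,1)$
  individual variables, then $Q$ is $k(d+2)$-invariant.
\item If $Q$ is $w$-invariant and $w\geq1$, then $Q$ is defined by a term of
  depth $3$ with $r+2w$ individual variables and a single recursion, which
  always terminates. If $Q$ is decidable, then all functions in this term
  can be chosen computable.
\end{enumerate}
\end{theorem}

Both directions go through walks. A \emph{$k$-walk} in $\A$ of \emph{shape}
$J_1,\dots,J_n\subseteq[k]$ is a sequence $\bar c_0,\dots,\bar c_n\in A^k$
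in which $\bar c_{i-1}$ and $\bar c_i$ agree at all positions outside $J_i$.

\subsection{Definability Implies Invariance}

A recursion may inspect each tuple that it visits with arbitrary subqueries.
The following lemma shows that this costs only $k$ additional elements per
bag, however many tuples are visited.

\begin{lemma}
\label{lem:walks}
Let $r\leq k\leq w$ and let $(\A,\bar a)\equiv_{w+k}(\B,\bar b)$ be
$r$-pointed. Fix a shape $J_1,\dots,J_n$ and $\equiv_w$-classes
$\tau_0,\dots,\tau_n$ of $k$-pointed structures. Then the number of
$k$-walks $\bar c_0,\dots,\bar c_n$ in $\A$ of this shape such that $\bar a$
is a prefix of $\bar c_0$ and $(\A,\bar c_i)\in\tau_i$ for all $i$ equals
the corresponding number for $(\B,\bar b)$.
\end{lemma}

\begin{proof}
Only finitely many $\equiv_w$-classes contain a pointed structure over $\A$
or~$\B$. For a class $\tau$ and each of these classes $\tau'\neq\tau$,
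choose a $w$-pattern whose homomorphism count $h_{\tau'}$ differs on $\tau$
and $\tau'$. On all $k$-tuples from $\A$ and $\B$, the indicator function of
$\tau$ equals
\[
 \prod_{\tau'\neq\tau}
 \frac{h_{\tau'}-h_{\tau'}(\tau')}{h_{\tau'}(\tau)-h_{\tau'}(\tau')}.
\]
Substitute this for the indicator of each $\tau_i$ and expand. It then
suffices to show, for all finite lists $L_0,\dots,L_n$ of $k$-pointed
$w$-patterns, that
\begin{equation}
\label{eq:sum}
 \sum_{\bar c_0,\dots,\bar c_n}\ \prod_{i=0}^n\ \prod_{(\F,\bar y)\in L_i}
 \hom\bigl((\F,\bar y),(\A,\bar c_i)\bigr)
\end{equation}
is the same for $(\A,\bar a)$ and $(\B,\bar b)$. Here the sum ranges over
all walks of the given shape that start with an extension of the
distinguished tuple.

Take $k$-tuples $\bar z_0,\dots,\bar z_n$ of new elements such that
$\bar z_i$ shares with $\bar z_{i-1}$ the entries outside $J_i$ and all
other entries are distinct. For each $(\F,\bar y)\in L_i$, add a disjoint
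copy of $\F$ and identify $\bar y$ with $\bar z_i$. Distinguish the first
$r$ entries of $\bar z_0$. The number of homomorphisms from the resulting
pointed structure to $(\A,\bar a)$ is \eqref{eq:sum}.

It remains to see that this structure is a $(w+k)$-pattern. For
$i=0,\dots,n$ in turn, list the bag $\bar z_i$ and then the bags of the
patterns in $L_i$, each enlarged by $\bar z_i$. A repeated entry in some
$\bar y$ identifies two elements of a common bag. This merges two
intersecting intervals of bags, so the list is a path decomposition.
\end{proof}

\begin{lemma}
\label{lem:terms}
Let $t$ be a term of depth at most $d$ whose individual variables are among
$x_1,\dots,x_k$, where $k\geq1$. For each assignment to the value variables,
the value of $t$ in $\A$ under $(x_1,\dots,x_k)\mapsto\bar a$ depends only
on the $\equiv_{k(d+1)}$-class of $(\A,\bar a)$.
\end{lemma}

\begin{proof}
We use induction on $t$. The value of an atom, including an equality, is the
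homomorphism count of a pattern with at most $k$ elements. The cases (T2)
and (T4) are immediate, as the induction hypothesis holds for all
assignments to the value variables.

In the two remaining cases, the values of the immediate subterms are
determined by $\equiv_{kd}$-classes, and we apply Lemma~\ref{lem:walks} with
$r=k$ and $w=kd$. The multiset $\ms{t\mid\bar y}$ is determined by the
number of ways to reach each class from $\bar a$ by reassigning $\bar y$.
These are numbers of walks with one step.

Now consider $\mn{rec}_{\bar x,u,\bar y}(s,t)$, and let $\bar b$ be the
value of $\bar y$ in $\bar a$. Unfolding the definition shows that
$T_n(\bar b)$ is a multiset union over all sequences
$\bar b_0,\dots,\bar b_n$ with $\bar b_n=\bar b$. The contribution of one
sequence is obtained by starting with the value of $s$ at
$\bar y\mapsto\bar b_0$. For $i=1,\dots,n$, every member $v$ of the current
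multiset is then replaced by the members of
$t[\bar x\mapsto\bar b_{i-1},u\mapsto v,\bar y\mapsto\bar b_i]$.

These sequences correspond bijectively to the walks with $2n$ steps from
$\bar a$ that alternate between reassigning $\bar x$ freely and reassigning
$\bar y$ so that $\bar y=\bar x$. The odd positions of such a walk give
$(\bar x,\bar y)$ the values
$(\bar b_{n-1},\bar b_n),\dots,(\bar b_0,\bar b_1)$, and the last position
gives $\bar y$ the value $\bar b_0$. The sequence of $\equiv_{kd}$-classes
along the walk determines both whether the required equalities hold and, by
the induction hypothesis, the contribution of the walk. By
Lemma~\ref{lem:walks}, each $T_n(\bar b)$ thus depends only on the
$\equiv_{k(d+1)}$-class of $(\A,\bar a)$, and so does their union.
\end{proof}

To obtain Theorem~\ref{thm:char}(i), let
$(\A,\bar a)\equiv_{k(d+2)}(\B,\bar b)$. By Lemma~\ref{lem:walks} with
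$n=0$, the tuples $\bar a$ and $\bar b$ have extensions to $k$-tuples that
are $\equiv_{k(d+1)}$-equivalent. By Lemma~\ref{lem:terms}, the defining
term has the same value on both.

\subsection{Invariance Implies Definability}
\label{sec:converse}

Fix $w\geq1$ and an $r$-pointed structure $(\A,\bar a)$. The \emph{trace} of
a $w$-walk $\bar c_0,\dots,\bar c_n$ of shape $J_1,\dots,J_n$ is the word
$\alpha_0J_1\alpha_1\cdots J_n\alpha_n$, where $\alpha_i$ is the set of
relational and equality atoms that hold of the tuple $\bar a\bar c_i$. We
say that the trace has $n$ steps. Let $\mn{tr}(\A,\bar a)$ be the multiset
of the traces of all walks with at most $2|A|^w$ steps, where a walk is
counted once for each of its shapes.

\begin{lemma}
\label{lem:traces}
If $\mn{tr}(\A,\bar a)=\mn{tr}(\B,\bar b)$, then
$(\A,\bar a)\equiv_w(\B,\bar b)$.
\end{lemma}

\begin{proof}
There are $|A|^w$ walks with no step, so $|A|=|B|$. The number of walks with
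a given trace is obtained by multiplying a row vector that depends on
$\alpha_0$ with one $|A|^w\times|A|^w$ matrix for each pair $J_i\alpha_i$,
and summing the entries. Do this for both structures at once, in dimension
$2|A|^w$. The spaces spanned by the vectors reached in at most $n$ steps
form an increasing chain that becomes constant as soon as two consecutive
members agree. Hence equality of the counts for at most $2|A|^w$ steps
implies equality for all traces.

Now let $(\F,\bar y)$ be a $w$-pattern. Add isolated elements so that every
bag has exactly $w$ elements. This multiplies both homomorphism counts by
the same power of $|A|$. Going from left to right, give each element a
position in $[w]$ such that the elements of a bag have distinct positions.
Let $J_i$ be the set of positions that receive a new element in step $i$.
Maps from $\F$ to $A$ correspond bijectively to walks of this shape, and the
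trace determines whether the map is a homomorphism that sends $\bar y$ to
$\bar a$. The homomorphism count is therefore a sum of trace counts.
\end{proof}

We can now prove Theorem~\ref{thm:char}(ii). Use $r$ variables for $\bar a$
and two $w$-tuples $\bar x,\bar y$ of further variables. The number $|A|$ is
given by a term of depth~$1$. Let $s$ return the singleton multiset that
contains the set $\alpha$ of atoms true of $\bar a\bar y$. If $u$ has fewer
than $2|A|^w$ steps, let $t$ return one word $uJ\alpha$ for each $J$ such
that $\bar x$ and $\bar y$ agree outside $J$. Otherwise, let $t$ return the
empty multiset. Then $\mn{tr}(\A,\bar a)$ is the union of the members of
$\ms{\mn{rec}_{\bar x,u,\bar y}(s,t)\mid\bar y}$.

Apply to it the function that returns $1$ exactly on the multisets
$\mn{tr}(\B,\bar b)$ with $(\B,\bar b)\in Q$. By Lemma~\ref{lem:traces}, the
resulting term defines $Q$. If $Q$ is decidable, then this function can be
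computed by searching through the structures of the size indicated by its
argument. The proof of Theorem~\ref{thm:char} is complete.

\section{Indistinguishable Lifts}
\label{sec:lifts}

By Theorem~\ref{thm:char}, lower bounds for SQL come from pairs of
$\equiv_w$-equivalent structures. We obtain such pairs by attaching a system
of linear equations to a tree. One system is solvable and the other is not,
but a pattern of small pathwidth cannot locate the violated equation.

\begin{definition}
\label{def:lift}
Let $T$ be a finite rooted tree with at least two nodes, $\Gamma$ an abelian
group, and $p\in\Gamma$. A \emph{state} of a node $v$ is a map $s$ from the
children of $v$ to $\Gamma$, and $|s|$ is the sum of its values. For the
root, only states with $|s|=p$ are admitted. A choice of states $s_v$ for
the nodes $v$ in a set $X$ is \emph{consistent} if $s_v(c)=|s_c|$ whenever
$X$ contains both $v$ and its child $c$.

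Let $(\G,\bar a)$ be a pointed structure, $C\subseteq G$ a set that contains
$\bar a$, and $\lambda$ a map from $G\setminus C$ to the nodes of $T$. The
\emph{lift} $\G^p$ has as its individuals the elements of $C$ and all pairs
$(g,s)$ with $g\in G\setminus C$ and $s$ a state of $\lambda(g)$. For every
fact of $\G$ and every consistent choice of states for the nodes
$\lambda(g)$ of its individuals $g\notin C$, the lift contains the fact
obtained by replacing each such $g$ with $(g,s_{\lambda(g)})$.
\end{definition}

A leaf has a single state, whose sum is $0$. Forgetting states is a
homomorphism $\pi:\G^p\to\G$, and choosing the zero state everywhere is a
homomorphism $\G\to\G^0$. If $\Gamma$ is infinite, then $\G^p$ may be
infinite.

\begin{lemma}
\label{lem:lift}
Suppose that $T$ has pathwidth greater than $w$.
\begin{enumerate}[(i)]
\item For every homomorphism $h$ from a $w$-pattern to $(\G,\bar a)$, there
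  is a homomorphism $\hat h$ to $(\G^p,\bar a)$ with $\pi\circ\hat h=h$.
\item If $\Gamma$ is finite, then $(\G^0,\bar a)\equiv_w(\G^p,\bar a)$.
\end{enumerate}
\end{lemma}

For the proof, let $X_1,\dots,X_n$ be sets of nodes of $T$. An \emph{escape}
from $X_1,\dots,X_n$ is a sequence of nodes $v_0,\dots,v_n$ such that
$v_{i-1}$ and $v_i$ lie in the same component of $T-X_i$, for all $i$. The
next lemma is the classical argument about searching a tree \cite{Parsons}.
It uses the following fact \cite{EST,Kinnersley}: for $w\geq1$, a tree has
pathwidth greater than $w$ if and only if the removal of some node leaves at
least three components of pathwidth at least $w$. In particular, complete
binary trees have unbounded pathwidth.

\begin{lemma}
\label{lem:escape}
If a tree $T$ has pathwidth greater than $w$, then there is an escape from
every sequence of sets of at most $w$ nodes.
\end{lemma}

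\begin{proof}
We use induction on $w$. For $w=0$, any constant sequence will do. For
$w\geq1$, let $T_1,T_2,T_3$ be three components as above. Call $i$
\emph{critical} if $X_i$ consists of $w$ nodes from a single $T_j$. The
critical indices cut $1,\dots,n$ into possibly empty intervals of
non-critical indices. For each interval, choose a component $T_j$ that
contains $X_i$ for neither of the at most two adjacent critical indices $i$.
Within the interval, each set has at most $w-1$ nodes in $T_j$, so there is
an escape inside $T_j$ by the induction hypothesis.

Concatenate these escapes. If $i$ is critical and $X_i\subseteq T_j$, then
$v_{i-1}$ and $v_i$ both lie in $T-T_j$, which is connected and disjoint
from $X_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
(i) For nodes $z\neq v$ of $T$, define a state $\sigma^v_z$ of $z$ by
letting $\sigma^v_z(c)=p$ if $v$ lies in the subtree rooted at the child
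$c$, and $\sigma^v_z(c)=0$ otherwise. Then $|\sigma^v_z|=p$ if $z$ is a
proper ancestor of $v$, and $|\sigma^v_z|=0$ otherwise. It follows that
$\sigma^v$ is a consistent choice of states for all nodes other than $v$.
Moreover, $\sigma^v_z$ depends only on the component of $T-\{z\}$ that
contains $v$.

Let $Y_1,\dots,Y_n$ be the bags of the pattern and put
$X_i=\lambda(h(Y_i)\setminus C)$. Take an escape $v_0,\dots,v_n$ from
$X_1,\dots,X_n$. For $y\in Y_i$, define
\[
 \hat h(y)=\begin{cases}
   h(y)&\text{if }h(y)\in C,\\
   (h(y),\sigma^{v_i}_z)&\text{if }h(y)\notin C\text{ and }z=\lambda(h(y)).
 \end{cases}
\]
This does not depend on $i$. Indeed, if $y\in Y_{i-1}\cap Y_i$, then
$z\in X_i$, so $v_{i-1}$ and $v_i$ lie in the same component of $T-\{z\}$.
Every fact of the pattern lies in some bag $Y_i$, and $\sigma^{v_i}$ is
consistent on $X_i$ since $v_i\notin X_i$. Thus $\hat h$ is a homomorphism.

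(ii) Fix a $w$-pattern and a homomorphism $h$ from it to $(\G,\bar a)$. A
homomorphism $\hat h$ to $\G^p$ with $\pi\circ\hat h=h$ is an assignment of
states that solves a system of linear equations over $\Gamma$. The equations
say that the states within each fact form a consistent choice and that
states of the root have sum $p$. The system for $\G^0$ is the associated
homogeneous system. By (i), both systems are solvable, so they have equally
many solutions. Now sum over all $h$.
\end{proof}

\section{SQL-Rewritability versus Bounded Pathwidth}
\label{sec:pres}

We prove the preservation theorem and apply it to OMQs. Throughout this
section, relations are unary or binary. A structure is a \emph{directed
forest} if its binary facts form a directed graph without cycles or loops in
which each individual has at most one predecessor. A pointed structure is an
\emph{$m$-forest} if it becomes a directed forest after deleting a set of at
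most $m$ individuals that includes the distinguished ones.

\begin{definition}
A query $Q$ is \emph{$m$-forward} if it is closed under homomorphisms and
every member of $Q$ is the target of a homomorphism from an $m$-forest in
$Q$. It is \emph{forward} if it is $m$-forward for some $m$.
\end{definition}

\begin{theorem}
\label{thm:pres}
Let $Q$ be a forward query. The following are equivalent:
\begin{enumerate}[(i)]
\item $Q$ has bounded pathwidth.
\item $Q$ is SQL-definable.
\end{enumerate}
If $Q$ is definable in monadic second-order logic (MSO), then these
conditions hold if and only if $Q$ is definable in linear Datalog.
\end{theorem}

The implication (i)~$\Rightarrow$~(ii) is easy. If $Q$ has arity $r$ and
pathwidth at most $p$, then membership in $Q$ is witnessed by a homomorphism
from a $(p+1+r)$-pattern in $Q$. Thus $Q$ is $(p+1+r)$-invariant and
Theorem~\ref{thm:char} applies.

\subsection{Invariance Implies Bounded Pathwidth}

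The implication (ii)~$\Rightarrow$~(i) follows from Theorem~\ref{thm:char}
and the next lemma. The difficulty is that a lift $\G^1$ of a witness $\G$
may belong to $Q$ for reasons that have nothing to do with $\G$ being
contained in it. We rule this out by lifting a witness that is minimal in
the homomorphism order. Such witnesses need not exist in all of $Q$, but
they do exist in a suitable subclass.

\begin{lemma}
\label{lem:minimal}
If $Q$ is $m$-forward and $w$-invariant, then $Q$ has pathwidth at most
$w+2m$.
\end{lemma}

\begin{proof}
It suffices to consider an $m$-forest $(\G,\bar a)\in Q$. Let $C$ be a set
of at most $m$ individuals that contains $\bar a$ and such that $\G-C$ is a
directed forest, say of height $\ell$. Between structures whose domains
contain $C$, a \emph{$C$-map} is a homomorphism that is the identity on $C$
and maps no other individual into $C$. Let $\mathfrak H$ be the class of all
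structures $\Hs$ such that
\begin{enumerate}[(a)]
\item $\Hs$ and $\G$ have the same facts over $C$, and there is a $C$-map
  $\Hs\to\G$;
\item $\Hs-C$ becomes a directed forest after deleting at most $m$
  individuals;
\item $(\Hs,\bar a)\in Q$.
\end{enumerate}
This class contains $\G$. We preorder it by the existence of $C$-maps.

\smallskip\noindent
\textbf{Claim 1.} The preorder has finitely many equivalence classes.

\smallskip\noindent
By (a), the forest in (b) has height at most $\ell$. Label each of its nodes
with its unary facts, its facts involving the at most $2m$ individuals
outside the forest, and the facts that link it to its parent. The number of
possible labels is bounded. Working upwards from the leaves, keep only one
of any set of isomorphic labelled sibling subtrees, and do the same for the
trees of the forest. The result is equivalent to $\Hs$ under $C$-maps and
has bounded size. This proves Claim~1.

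\smallskip
Choose $\Hs\in\mathfrak H$ minimal in the preorder and, subject to this,
with as few individuals as possible. Every $C$-map $\Hs\to\Hs$ is an
automorphism. Indeed, the substructure induced by its image belongs to
$\mathfrak H$ and is equivalent to $\Hs$, so the map is surjective, and a
bijective endomorphism of a finite structure is an automorphism.

\smallskip\noindent
\textbf{Claim 2.} Every tree $T$ of the forest that (b) provides for $\Hs$
has pathwidth at most $w$.

\smallskip\noindent
Assume otherwise. Form the lifts $\Hs^0$ and $\Hs^1$ over $T$ with
$\Gamma=\mathbb Z_2$, where $\lambda$ is the identity on $T$ and all
individuals outside $T$ are left unchanged. Since $\Hs$ maps to $\Hs^0$, we
have $(\Hs^0,\bar a)\in Q$. By Lemma~\ref{lem:lift} and $w$-invariance,
$(\Hs^1,\bar a)\in Q$. There is thus an $m$-forest $(\W,\bar y)\in Q$ with a
homomorphism $\varphi$ to $(\Hs^1,\bar a)$.

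We may assume that $W$ is disjoint from $C$. Let $\Hs'$ be obtained from
$\W$ by replacing every individual $y$ such that $\varphi(y)\in C$ with
$\varphi(y)$, and then adding $C$ and all facts of $\G$ over $C$. The map
$\varphi$ induces a $C$-map $\Hs'\to\Hs^1$. Composing it with the $C$-maps
$\Hs^1\to\Hs\to\G$ shows that $\Hs'$ satisfies (a). It satisfies (b) since
$\Hs'-C$ is an induced substructure of $\W$, and (c) since $(\W,\bar y)$
maps to $(\Hs',\bar a)$.

So $\Hs'\in\mathfrak H$ has a $C$-map to $\Hs$. By minimality there is also
a $C$-map $\Hs\to\Hs'$, and hence a $C$-map $\psi:\Hs\to\Hs^1$. Then
$\alpha=\pi\circ\psi$ is an automorphism, and $\psi\circ\alpha^{-1}$ is a
homomorphism that sends each node $v$ of $T$ to a pair $(v,s_v)$. Every edge
of $T$ carries a fact, so the states $s_v$ are consistent on all of $T$. The
state of the root has sum $1$, and every node whose state has sum $1$ has a
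child with the same property. This leads to a leaf whose state has sum $1$,
which is impossible. This proves Claim~2.

\smallskip
Concatenate path decompositions of the trees and add the at most $2m$
remaining individuals to all bags. This shows that $\Hs$ has pathwidth at
most $w+2m$. By (a) and (c), it is the required member of $Q$.
\end{proof}

\subsection{From Bounded Pathwidth to Linear Datalog}

Every query defined in linear Datalog has bounded pathwidth, as one sees by
unfolding derivations \cite{Dalmau}. For the last sentence of
Theorem~\ref{thm:pres}, it remains to prove the converse for MSO-definable
queries. We follow \cite[Section~4.2]{LS}, with MSO supplying the automaton.

\begin{lemma}
\label{lem:datalog}
An MSO-definable query $Q$ of arity $r$ that is closed under homomorphisms
and has pathwidth at most $p$ is defined by a linear Datalog program of
width $r+p+1$.
\end{lemma}

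\begin{proof}
Let $w=p+1$. Consider words $\gamma=\alpha_0J_1\alpha_1\cdots J_n\alpha_n$
with $J_i\subseteq[w]$ and each $\alpha_i$ a set of relational and equality
atoms over an $r$-tuple $\bar x$ and a $w$-tuple $\bar y$ of variables. Such
a word describes a structure $\F_\gamma$ with distinguished tuple $\bar x$:
take $w$-tuples $\bar y_0,\dots,\bar y_n$ where $\bar y_i$ is obtained from
$\bar y_{i-1}$ by putting new elements at the positions in $J_i$, and impose
$\alpha_i$ on $\bar x\bar y_i$. As in the proof of Lemma~\ref{lem:traces},
every pointed structure of pathwidth at most $p$ has this form after adding
isolated elements, and adding them does not affect membership in $Q$.

The map $\gamma\mapsto\F_\gamma$ is an MSO transduction. The set of words
with $\F_\gamma\in Q$ is therefore MSO-definable and hence regular
\cite{CE}. Take a finite automaton for it, and introduce a relation
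$P_e(\bar x,\bar y)$ for each state $e$. Include the rule
$P_e(\bar x,\bar y)\leftarrow\alpha(\bar x,\bar y)$ if the first letter
$\alpha$ leads to $e$, and the rule
\[
 P_{e'}(\bar x,\bar y')\leftarrow P_e(\bar x,\bar y)\wedge
 \alpha(\bar x,\bar y')
\]
if $J\alpha$ leads from $e$ to $e'$. Here $\bar y'$ is $\bar y$ with new
variables at the positions in $J$. Finally, include
$\mn{goal}(\bar x)\leftarrow P_e(\bar x,\bar y)$ for all accepting $e$.
Eliminate equalities by identifying variables, and guard variables with
$\top$ where necessary. The program derives $\mn{goal}(\bar a)$ on $\A$ if
and only if some $\F_\gamma\in Q$ maps to $(\A,\bar a)$, that is, if and
only if $(\A,\bar a)\in Q$.
\end{proof}

\subsection{The Classification of OMQs}

\begin{theorem}
\label{thm:omq}
\leavevmode
\begin{enumerate}[(i)]
\item An OMQ from $(\ELP,\mathrm{UCQ})$ is SQL-rewritable if and only if it
  has bounded pathwidth.
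\item An OMQ $(\T,\Sigma,q)$ from $(\EL,\mathrm{UCQ})$ is SQL-rewritable if
  and only if it is rewritable into linear Datalog. If it has an SQL
  rewriting with $k\geq1$ individual variables and depth $d\geq1$, then it
  has a linear Datalog rewriting of width $O(kd+|q|)$.
\item For OMQs from $(\EL,\mathrm{CQ})$, deciding SQL-rewritability is
  \textsc{ExpTime}-complete.
\end{enumerate}
\end{theorem}

We need to check that Theorem~\ref{thm:pres} applies.

\begin{lemma}
\label{lem:forward}
Every OMQ $(\T,\Sigma,q)$ from $(\ELP,\mathrm{UCQ})$ is $2|q|$-forward.
\end{lemma}

\begin{proof}
Read $\T$ as a set of Horn rules, where $A_1\sqsubseteq\exists r.A$ derives
$r(x,f(x))$ and $A(f(x))$ from $A_1(x)$, with a separate function symbol $f$
for each such inclusion. Treat $\top$ as a relation that holds of all
individuals of the ABox and all newly created elements. For an ABox $\A$,
let $\U_\A$ be the least model of $\A$ and these rules. Its elements are
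terms $e(a)$ with $a$ an individual and $e$ a possibly empty string of
function symbols. A tuple $\bar a$ is an answer on $\A$ if and only if
$q(\bar a)$ holds in $\U_\A$.

Let $h$ be a homomorphism from a disjunct of $q$ to $\U_\A$ that witnesses
an answer $\bar a$. For each $a$ such that some $e(a)$ is in the range of
$h$, choose a fact of $\A$ that mentions $a$. Let $C$ be the set of the at
most $2|q|$ individuals in these facts.

We unravel $\A$ outside $C$. The individuals of the possibly infinite
structure $\W$ are the sequences $\rho=a_0r_1a_1\cdots r_na_n$ with
$a_0\in C$, $a_1,\dots,a_n\notin C$ and $r_i(a_{i-1},a_i)\in\A$. We call
$\rho$ a \emph{copy} of $a_n$. Its facts are $A(\rho)$ if $A(a_n)\in\A$,
$r(\rho,\rho rb)$ if $r(a_n,b)\in\A$ and $b\notin C$, and $r(\rho,c)$ if
$r(a_n,c)\in\A$ and $c\in C$. Then $\W-C$ is a directed forest, mapping each
copy to its original is a homomorphism, and each $c\in C$ is its own only
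copy.

For every copy $a'$ of an individual $a$, the following hold:
\begin{enumerate}
\item if $A(e(a))$ holds in $\U_\A$, then $A(e(a'))$ holds in $\U_\W$;
\item if $r(e(a),e'(b))$ holds in $\U_\A$, then $r(e(a'),e'(b'))$ holds in
  $\U_\W$ for some copy $b'$ of $b$.
\end{enumerate}
We prove both by induction on derivations. For facts of $\A$, they hold by
construction. For $\top\sqsubseteq A$, $A_1\sqcap A_2\sqsubseteq A$ and
$A_1\sqsubseteq\exists r.A$, apply (1) to the premises, and take $b'=a'$ in
the last case. For $\exists r.A_1\sqsubseteq A$, apply (2) to the binary
premise and then (1) to the copy $b'$ obtained. For a role inclusion, apply
(2) to its premises from left to right.

Since individuals in $C$ have no other copies, $h$ is also a homomorphism to
$\U_\W$. The facts in its image are derived from finitely many facts of
$\W$. Together with the facts over $C$, these form the required
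$2|q|$-forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omq}]
Part (i) follows from Lemma~\ref{lem:forward} and Theorem~\ref{thm:pres}.
OMQs from $(\EL,\mathrm{UCQ})$ are expressible in monadic disjunctive
Datalog \cite{BCLW} and thus in MSO, which gives the equivalence in (ii).
The bound on the width is obtained by combining Theorem~\ref{thm:char}(i)
with Lemmas~\ref{lem:minimal}, \ref{lem:datalog} and~\ref{lem:forward}.
Part (iii) follows from (ii), as rewritability into linear Datalog is
\textsc{ExpTime}-complete for $(\EL,\mathrm{CQ})$ \cite[Section~7]{LS}.
\end{proof}

There are OMQs based on \EL\ and atomic queries whose linear Datalog
rewritings exist but need arbitrarily large width \cite[Section~6]{LS}. By
Theorem~\ref{thm:omq}(ii), this hierarchy persists in SQL: no fixed bounds
on the number of individual variables and on the depth suffice for all
SQL-rewritable OMQs.

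In the presence of role inclusions, SQL-rewritability is governed by
pathwidth and not by complexity.

\begin{example}
Let $\T$ consist of $r\circ r\sqsubseteq r$ and, for $i\in\{1,2\}$, of
$a_i\circ b_i\sqsubseteq r$ and $a_i\circ r\circ b_i\sqsubseteq r$. The OMQ
$(\T,\{a_1,a_2,b_1,b_2\},r(x,y))$ asks for a path labelled with a non-empty
well-bracketed word. It is \textsc{PTime}-complete \cite{UVG,Reps}, but it
has pathwidth $1$ and is therefore SQL-rewritable.
\end{example}

\section{Lower Bounds for Constraint Satisfaction Problems}
\label{sec:csp}

Once inverse roles or disjunction are admitted, OMQs need not be forward.
However, every OMQ $(\T,\Sigma,\exists x\,A(x))$ with $\T$ formulated in
$\mathcal{ALCI}$ is the complement of a CSP \cite{BCLW}. Here
$\mathrm{CSP}(\B)$ is the class of structures that have a homomorphism to a
fixed finite structure $\B$. We may assume that $\B$ is a \emph{core}, which
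means that all its endomorphisms are automorphisms. Let $\mathbf B$ be the
algebra of idempotent polymorphisms of $\B$. Types are meant in the sense of
tame congruence theory \cite{HM}, and relations may again have any arity.

\begin{theorem}
\label{thm:csp}
Let $\B$ be a core such that the variety generated by $\mathbf B$ admits the
unary, affine or semilattice type. Then neither $\mathrm{CSP}(\B)$ nor its
complement is SQL-definable. In particular, Horn satisfiability with clauses
of size at most three and its complement, path systems accessibility, are
not SQL-definable.
\end{theorem}

We use two known facts. First, under the hypothesis of the theorem, some
subalgebra of $\mathbf B$ has a homomorphism $\eta$ onto an algebra
$\mathbf S$ with at least two elements that is affine, or is term equivalent
to a two-element set or semilattice (\cite{Valeriote,Szendrei}; see also
\cite{LT}). Second, every non-empty relation preserved by $\mathbf B$ has a
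primitive positive definition in $\B$ with constants \cite{Geiger}.

\begin{lemma}
\label{lem:gadget}
Under the hypothesis of Theorem~\ref{thm:csp}, there are a prime $p$, a map
$e:\mathbb Z_p\to B$, a set $V\subseteq B$ and a relation $R\subseteq B^3$
preserved by $\mathbf B$ such that
\begin{enumerate}
\item $(e(i),e(j),e(i+j))\in R$ for all $i,j\in\mathbb Z_p$;
\item $e(0)\in V$ and $e(1)\notin V$;
\item if $(x,y,z)\in R$ and $x,y\in V$, then $z\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mathbf S$ is affine, then its operations, being idempotent, are
homomorphisms of the underlying abelian group and preserve the relation
$x+y=z$. Let $R$ be the preimage of this relation under $\eta$ and let
$V=\eta^{-1}(0)$. Choose $g\in S$ of prime order $p$ and
$e(i)\in\eta^{-1}(ig)$.

Otherwise, we can name the elements of $\mathbf S$ true and false so that
all operations are conjunctions of variables. They preserve the relation
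$x\wedge y\to z$. Let $R$ be its preimage and $V$ the preimage of true. Let
$p=2$, and choose $e(0)\in V$ and $e(1)$ in the preimage of false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
By Conditions~1 and~2, no two coordinates of $R$ are always equal. After
eliminating equalities, a primitive positive definition of $R$ thus becomes
a \emph{gadget}: a structure with three distinct \emph{ports} in which some
individuals are marked with elements of $B$. The tuples in $R$ are the
images of the ports under homomorphisms to $\B$ that respect the marks. For
$i,j\in\mathbb Z_p$, fix such a homomorphism $h_{ij}$ with image
$(e(i),e(j),e(i+j))$.

Given $w$, let $T$ be a complete binary tree of pathwidth greater than $w$.
The structure $\G$ contains a copy of $\B$ and an individual $z_v$ for each
node $v$ of~$T$. For each node $v$ with children $c,d$, it contains a copy
of the gadget with ports $z_c,z_d,z_v$. Mark $z_v$ with $e(0)$ if $v$ is a
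leaf and with $e(1)$ if $v$ is the root. Finally, replace marks by facts: if
$x$ is marked with $b$, then for every fact of the copy of $\B$ that
mentions $b$, add the fact obtained by replacing $b$ with $x$ throughout.

There is no homomorphism $h:\G\to\B$. Since $\B$ is a core, we could compose
it with an automorphism and assume that it is the identity on the copy
of~$\B$. If $x$ is marked with $b$, then the map that sends $b$ to $h(x)$
and fixes all other elements of $B$ is an endomorphism. It is thus bijective
and $h(x)=b$. So $h$ respects the marks. By Conditions~2 and~3, it sends
every $z_v$ into $V$. This contradicts the mark at the root.

Form the lifts over $T$ with $\Gamma=\mathbb Z_p$. The set $C$ is the copy
of $\B$, and $\lambda$ sends $z_v$ and the non-port individuals of the
gadget at $v$ to $v$. As $\G$ maps to $\G^0$, we have
$\G^0\notin\mathrm{CSP}(\B)$.

In contrast, $\G^1\in\mathrm{CSP}(\B)$. Map $C$ identically, map $(z_v,s)$
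to $e(|s|)$, and map $(y,s)$ to $h_{s(c)s(d)}(y)$ if $y$ is a non-port
individual of the gadget at a node with children $c,d$. All copies of an
individual marked with $b$ are sent to $b$, so the facts that replaced the
marks are preserved. A fact that stems from the gadget at $v$ comes with a
consistent choice of states for some of $v,c,d$. If $v$ is among them, put
$i=s_v(c)$ and $j=s_v(d)$. Otherwise put $i=|s_c|$ and $j=|s_d|$, choosing
arbitrarily where the state is not given. The individuals of the fact are
mapped as by $h_{ij}$, so the fact is preserved.

By Lemma~\ref{lem:lift}, $\G^0\equiv_w\G^1$. Since $w$ was arbitrary,
Theorem~\ref{thm:char} shows that neither $\mathrm{CSP}(\B)$ nor its
complement is SQL-definable. For the last sentence of the theorem, take
$\B=(\{0,1\};\,x\wedge y\to z,\{0\},\{1\})$, whose algebra is term
equivalent to a semilattice.
\end{proof}

Larose and Tesson conjectured that the complement of $\mathrm{CSP}(\B)$ is
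definable in linear Datalog whenever the three types are omitted \cite{LT}.
By Theorem~\ref{thm:csp}, this statement implies that recursive SQL and
linear Datalog define the same complements of CSPs. One might hope to get
that conclusion from a version of Theorem~\ref{thm:pres} for all queries
closed under homomorphisms. There is no such version.

\begin{proposition}
\label{prop:counter}
There is an SQL-definable query that is closed under homomorphisms and does
not have bounded pathwidth.
\end{proposition}

\begin{proof}
Read a structure as a system of equations of the forms $x+y=z$, $x=0$ and
$x=1$, one for each fact. Let $Q$ be the class of systems without a rational
solution. It is closed under homomorphisms.

Write a system as $Mx=b$, with one row per fact. It is solvable if and only
if $b$ is orthogonal to the kernel of the symmetric matrix
$MM^{\mathsf T}$. We have
$b^{\mathsf T}(MM^{\mathsf T})^jb=\sum_\mu\mu^j\|b_\mu\|^2$, where $b_\mu$
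is the projection of $b$ to the eigenspace for $\mu$. These numbers, for all
$j\geq0$, determine $\|b_0\|$ and thus solvability. Expanding the matrix
product writes each of them as a fixed integer combination of numbers of
sequences of facts in which consecutive facts share an individual at
prescribed positions. These are homomorphism counts of $3$-patterns. So $Q$
is $3$-invariant, and SQL-definable by Theorem~\ref{thm:char}.

Now let $T$ be a complete binary tree of pathwidth greater than $w$. Let
$\G$ consist of the equations $z_c+z_d=z_v$ for each node $v$ with children
$c,d$, the equations $z_v=0$ for the leaves, and $z_v=1$ for the root. Then
$\G\in Q$. With $\Gamma=\mathbb Z$, $C=\emptyset$ and $\lambda(z_v)=v$, the
lift $\G^1$ is solved by $(z_v,s)\mapsto|s|$. By Lemma~\ref{lem:lift}(i), no
structure of pathwidth less than $w$ that maps to $\G$ belongs to $Q$.
\end{proof}

\section{Conclusion}

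When individuals are compared only for equality, SQL with linear recursion
defines exactly the queries that are determined by homomorphism counts of
bounded pathwidth. For OMQs based on \EL\ and UCQs, negation, aggregation,
arithmetic and nesting yield no rewritings beyond those that linear Datalog
already provides. With arbitrary role inclusions, bounded pathwidth remains
the exact criterion.

For ontologies with inverse roles we have obtained only a necessary
condition, namely Theorem~\ref{thm:csp}. The proof of
Lemma~\ref{lem:minimal} does not extend to them, because a witness can then
move up and down a tree arbitrarily often and Claim~1 fails. It would be
interesting to know whether Theorem~\ref{thm:pres} holds for all queries
with witnesses of bounded treewidth, and thus for all of Datalog.
Proposition~\ref{prop:counter} shows that some restriction on the witnesses
is needed.

The terms constructed in Theorem~\ref{thm:char}(ii) list a very large number
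of traces and are not meant to be executed. This does not affect our lower
bounds, nor the rewritings for \EL, which are linear Datalog programs. For
\ELP, it leaves open which of the SQL-rewritable OMQs have rewritings whose
intermediate tables are of polynomial size.

\end{document}
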